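\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{ques}[thm]{Question}
\newtheorem{comments}[thm]{Comments}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ass}{\operatorname{Ass}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\cid}{\operatorname{cid}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\fr}{\operatorname{Frac}}

\begin{document}

\title{Finiteness of normalization for semilocal schemes}
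\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a seminormal, Noetherian, local domain has finite normalization
unless its characteristic is 2. In characteristic 2 there are counterexamples
in every dimension $\geq 2$, including ones that are non-normal at every height 1 prime.
For semilocal domains of characteristic 0, finiteness of the normalization
can be tested on the punctual normalizations. This fails in every positive
characteristic. No assumption is made on the formal fibers.
\end{abstract}

\maketitle

\begin{defn}\label{main.defn}
A reduced, Noetherian scheme $X$ is {\it N-1} if its normalization $X^{\rm n}\to X$ is finite.
Let $x\in X$ be a non-generic point. Following Koll\'ar \cite{Kol16}, the
{\it punctual normalization} at $x$ is the integral closure of $\o_{x,X}$ in the ring of
regular functions on $\spec\o_{x,X}\setminus\{x\}$. We say that $X$ is
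{\it punctually normal} at $x$ if this ring equals $\o_{x,X}$, and {\it punctually N-1} at $x$
if it is finite over $\o_{x,X}$. If the latter holds at every non-generic point
then $X$ is {\it punctually N-1}. Every N-1 scheme has this property.

Let $\Sigma(X)$ be the set of non-generic points where $X$ is not punctually normal.
By \cite[Lem.~6]{Kol16},
$$
x\in\Sigma(X)\quad\Leftrightarrow\quad
\o_{x,X}\mbox{ has depth 1 and is not a DVR.}
\eqno{(\ref{main.defn}.1)}
$$
For $X=\spec R$ we also write $\Sigma(R)$. Then
$$
\Sigma(R)=\ass_R(R^{\rm n}/R),
\eqno{(\ref{main.defn}.2)}
$$
since a prime $\p$ belongs to either side iff some element of
$R^{\rm n}_\p\setminus R_\p$ is multiplied into $R_\p$ by a power of $\p$.

The maximal ideal and the residue field of a local ring $A$ are denoted by $m_A$ and $k_A$.
A 1-dimensional, Noetherian, local domain $A$ is an {\it inseparable node} if its normalization
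is a DVR $B$ with $m_B=m_A$ and $k_B/k_A$ is purely inseparable of degree 2.
An example is the origin on the curve $(y^2=tx^2)$ over $\F_2(t)$.
\end{defn}

Koll\'ar proved that finiteness of the normalization along a nowhere dense subscheme
is a punctual property, and that seminormal schemes are punctually N-1
\cite[Thm.~19 and Cor.~28]{Kol16}. To reach the full normalization, his criterion
\cite[Prop.~22]{Kol16} needs the extra hypothesis that $\Sigma(X)$ is finite.
For semilocal schemes we determine when this hypothesis can be dropped.

\begin{thm}\label{main.thm}
Let $X$ be a reduced, Noetherian, semilocal scheme. The normalization
$X^{\rm n}\to X$ is finite in each of the following cases.
\begin{enumerate}
\item $X$ is punctually N-1 and its generic points have characteristic 0.
\item $X$ is seminormal and none of its generic points has characteristic 2.
\item $X$ is weakly normal.
\end{enumerate}
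\end{thm}

This follows from a description of the singularities that can occur at infinitely many points.

\begin{thm}\label{structure.thm}
Let $X$ be a reduced, Noetherian, semilocal scheme.
For all but finitely many $x\in\Sigma(X)$, one of the following holds.
\begin{enumerate}
\item $X$ is not punctually N-1 at $x$.
\item $\o_{x,X}$ is a 1-dimensional domain of positive characteristic that is
geometrically unibranch and a complete intersection.
\end{enumerate}
If $X$ is seminormal then, for all but finitely many $x\in \Sigma(X)$, the ring
$\o_{x,X}$ is an inseparable node of characteristic 2.
\end{thm}

The restrictions on the characteristic in (\ref{main.thm}) cannot be weakened.
In fact, every set $\Sigma$ that the above theorems allow does occur,
already when the normalization is a local ring of affine space.

\begin{thm}\label{existence.thm}
Fix a prime $p$ and $d\geq 1$. Set $K:=\F_p(\tau_0,\tau_1,\dots)$ and
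$$
S:=K[x_1,\dots,x_d]_{(x_1,\dots,x_d)}.
$$
Consider Noetherian rings $S^p\subset R\subset S$ such that $\fr R=\fr S$.
(Thus $R$ is local, $R^{\rm n}=S$, and we can identify $\spec R$ with $\spec S$.)
Let $\Sigma$ be a set of nonzero primes of $S$.
\begin{enumerate}
\item There is a punctually N-1 such $R$ with $\Sigma(R)=\Sigma$ iff
only finitely many members of $\Sigma$ have height $\geq 2$.
\item For $p=2$, there is a seminormal such $R$ with $\Sigma(R)=\Sigma$ iff
only finitely many members of $\Sigma$ have height $\geq 2$.
\item For $p>2$, there is a seminormal such $R$ with $\Sigma(R)=\Sigma$ iff $\Sigma$ is finite.
\end{enumerate}
\end{thm}

\begin{cor}\label{question.cor}
Fix $d\geq 2$. A seminormal, Noetherian domain $R$ of dimension $d$ and characteristic $c$,
all of whose height 1 primes are associated to $R^{\rm n}/R$, exists iff $c=2$.
\end{cor}

\begin{comments}\label{comments}
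These results bear on the problems left open in \cite{Kol16} as follows.
\begin{itemize}
\item After Definition 21 of that paper it is suggested that being punctually N-1 probably does not
force the local rings to be N-1. By (\ref{main.thm}.1) it does in characteristic 0,
and by (\ref{existence.thm}.1) it does not in any positive characteristic.
\item Question 55 asks for seminormal domains of every dimension such that all height 1
primes are associated to $R^{\rm n}/R$. It is settled by (\ref{question.cor}).
\item Question 56 asks about the associated primes of $R^{\rm n}/R$ of height $\geq 2$.
If $R$ is local and punctually N-1, then there are finitely many by (\ref{structure.thm}),
and (\ref{existence.thm}) shows that there is no other constraint in general.
For other rings our answer is only partial; see Section \ref{open.sec}.
\end{itemize}

(\ref{comments}.1) Question 54 of \cite{Kol16} is the version of Question 55 without seminormality.
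The twisted subrings of Olberding \cite{Olb12}, which build on \cite{FR70}, give
such examples in positive characteristic. The normalization is a subintegral
extension there, so those rings are not seminormal.

(\ref{comments}.2) The first part of the proof of (\ref{structure.thm}) excludes points of
codimension $\geq 2$. It is close to earlier work on embedded primes of principal ideals and on
finite $S_2$-ifications \cite{Rat73, MR86, Lyu25}, and no novelty is claimed for it.
The new part is in codimension 1. We map $\o_{x,X}$ flatly to the completion of $X$,
localized at a general divisor, and descend information with the help of the trace and of
Avramov's formula (\ref{cid.say}.2).

(\ref{comments}.3) The construction in Section \ref{exmp.sec} combines two known ideas:
Nagata's purely inseparable extensions of non-Japanese regular rings \cite[A.1]{Nag62}, and
Rotthaus's method of enumerating the primes of a countable ring and treating them one at a time
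\cite{Rot79}.
\end{comments}

\section{Flat maps between curves}

We study flat maps $A\to C$ where $A$ is a curve singularity and $C$ is a nilpotent
thickening of a DVR. In positive characteristic $A$ need not be regular,
or even a complete intersection; see the examples in \cite{Asg26}.
The complete intersection defect, denoted by $\cid$, is recalled in (\ref{cid.say}).

\begin{prop}\label{curve.prop}
Let $A$ be a reduced, 1-dimensional, Noetherian local ring whose normalization $B$ is finite.
Let $A\to C$ be a flat, local homomorphism to a Noetherian local ring with nilradical $W$,
and assume that $V:=C/W$ is a DVR.
\begin{enumerate}
\item $B$ is a DVR and $k_B/k_A$ is purely inseparable.
\item If $\chr k_A=0$ then $A=B$.
\item If $C$ is a quotient of a regular local ring then $\cid A\leq \cid C-\cid C_W$.
\end{enumerate}
\end{prop}

Proof. Pick a non-zerodivisor $t\in m_A$. Then $A[1/t]=B[1/t]$.
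By flatness $t$ is a non-zerodivisor on $C$, hence $C[1/t]=C_W$.
Set $C':=C\otimes_AB$. Again by flatness,
$$
C\subset C'\subset C_W.
\eqno{(\ref{curve.prop}.4)}
$$
The reduction of $C'$ is a finite, birational extension of $V$, so it equals $V$.
Thus $C'$ is local with residue field $k_C$, and so is its quotient
$k_C\otimes_{k_A}(B/m_AB)$. It follows that $B$ is local, hence a DVR, and that
$k_C\otimes_{k_A}k_B$ is local with residue field $k_C$. Therefore $k_B$ has only one
$k_A$-embedding into an algebraic closure of $k_C$. This proves (1).

For (3) set $F:=C/m_AC$. The map $B\to C'$ is flat and local, with closed fiber
$F\otimes_{k_A}k_B$. The map $F\to F\otimes_{k_A}k_B$ is also flat and local, with closed fiber
$k_C\otimes_{k_A}k_B$. The last ring is a complete intersection, since $k_B/k_A$
is a tower of simple extensions. Using (\ref{cid.say}.2) three times, we get
$$
\cid C'=\cid\bigl(F\otimes_{k_A}k_B\bigr)=\cid F=\cid C-\cid A.
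$$
Being finite over $C$, the local ring $C'$ is a quotient of a regular local ring.
By (\ref{curve.prop}.4), $C_W$ is a localization of $C'$.
So $\cid C_W\leq \cid C'$ by (\ref{cid.say}.1), which gives (3).

It remains to prove (2). Note that $k_B=k_A$ by (1).
The assumptions are preserved if we complete $A$, $B$ and $C$,
and the conclusion descends. So we assume that these rings are complete.
Choose a coefficient field $k\subset A$. Since the characteristic is 0, its image in $C$
is contained in a coefficient field $\kappa\subset C$. Then $A$ and $B$ are finite over $k[[t]]$
and $C$ is finite over $\kappa[[t]]$. Set
$$
A_1:=A\otimes_{k[[t]]}\kappa[[t]]\quad\subset\quad B_1:=B\otimes_{k[[t]]}\kappa[[t]].
$$
The ring $A_1$ is local and faithfully flat over $A$, with maximal ideal $m_AA_1$ and
residue field $\kappa$. Similarly $B_1$ is local with maximal ideal $m_BB_1$, so it is a DVR.
Thus $L:=A_1[1/t]=B_1[1/t]$ is a field. The natural map $A_1\to C$ is finite and
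$$
\tor_1^{A_1}(C,\kappa)=\tor_1^{A}(C,k)=0.
$$
Hence $C$ is a free $A_1$-module, say of rank $r\geq 1$.

Take any $s\in B_1$ and view it in $C[1/t]=C\otimes_{A_1}L$. Its image in $\fr V$ is
integral over $V$, so it lies in $V$. Thus there is a $c\in C$ such that $c-s$ is nilpotent.
Taking traces over $L$, we obtain
$$
rs=\tr(s)=\tr(c)\in A_1.
$$
As $r$ is invertible in $A_1$, we see that $B_1=A_1$. By faithful flatness, $B=A$. \qed

\section{Points of depth one}

The next lemma says that almost all depth 1 points of a complete local scheme are general
divisors on its associated subschemes. We write $\mu$ for the minimal number of generators.

\begin{lem}\label{general.lem}
Let $\Lambda$ be a complete, regular local ring and $T=\Lambda/I$.
View the primes of $T$ as primes of $\Lambda$.
For all but finitely many primes $P$ with $\depth T_P=1$, there is an associated prime
$W\subset P$ of $T$ such that
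\begin{enumerate}
\item $T_P/WT_P$ is a DVR,
\item every minimal prime of $T$ that is contained in $P$ is contained in $W$, and
\item $\mu(I_P)=\mu(I_W)$.
\end{enumerate}
\end{lem}

Proof. Set $E^j:=\ext^j_\Lambda(T,\Lambda)$; only finitely many of these are nonzero.
Heights are computed in $\Lambda$.
By the Auslander--Buchsbaum formula, for any prime $Q\supset I$ the largest $j$ with
$E^j_Q\neq 0$ is $\hgt Q-\depth T_Q$.

Discard the minimal primes of the supports of the $E^j$. Let $P$ be a remaining prime with
$\depth T_P=1$ and set $h:=\hgt P$. Then $E^{h-1}_P\neq 0$, so there is a
prime $W\subsetneq P$ with $E^{h-1}_W\neq 0$. Thus
$$
h-1\leq \hgt W-\depth T_W\leq h-1-\depth T_W.
$$
We conclude that $W$ is an associated prime of $T$ and $\dim T_P/WT_P=1$.

Now fix one of the finitely many associated primes $W$. Each of the following
holds for all $Q$ in a dense open subset of $\spec T/W$.
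First, $(T/W)_Q$ is regular, since $T/W$ is excellent.
Second, $Q$ contains no minimal prime of $T$ that is not contained in $W$.
Third, $\mu(I_Q)=\mu(I_W)$, by Nakayama's lemma.
A proper closed subset of $\spec T/W$ contains only finitely many points of codimension 1.
We discard these as well. \qed

\begin{say}[Proof of Theorem \ref{structure.thm}]\label{structure.pf}
Since $X$ is a finite union of local schemes, we may assume that $X=\spec R$ with $R$ local.
Write its completion as $T=\Lambda/I$, where $\Lambda$ is a complete, regular local ring.

For each $\p\in \Sigma(R)$ choose a minimal prime $P$ of $\p T$.
Then $P\cap R=\p$, so distinct $\p$ give distinct $P$. The map
$$
A:=R_\p\longrightarrow C:=T_P
$$
is flat and local with Artinian closed fiber. Hence $\dim C=\dim A$ and $\depth C=\depth A=1$
\cite[15.1 and 23.3]{Mat86}. After omitting finitely many $\p$, we have an associated prime
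$W\subset P$ as in (\ref{general.lem}). If the residue field of $R$ has characteristic $p>0$,
we also omit the minimal primes of $pR$.

Assume that the punctual normalization $B$ of $A$ is finite.
We have to show that (\ref{structure.thm}.2) holds.
\medskip

{\it Claim \ref{structure.pf}.1.} $WC$ is the nilradical of $C$ and $\dim A=1$.
\medskip

To see this, pick a non-zerodivisor $t\in m_A$ and set $C':=C\otimes_AB$.
Then $C[1/t]=C'[1/t]$, and $t\notin W$ since $t$ is a non-zerodivisor on $C$.
So $W$ corresponds to an associated prime $W'$ of $C'$ with $C'_{W'}=T_W$.
The ring $C'/W'$ is finite and birational over the DVR $C/WC$, hence equal to it.
Let $P'\supset W'$ be the corresponding maximal ideal of $C'$. By \cite[17.2]{Mat86},
$$
\depth C'_{P'}\leq \dim C'/W'=1.
$$
The prime $P'$ lies over a maximal ideal $n$ of $B$, and $B_n\to C'_{P'}$ is flat and local
with Artinian closed fiber. As $t\in n$ is a non-zerodivisor, we get $\depth B_n=1$.

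Note that $n\notin\Sigma(B)$. Otherwise there would be a $b\in B^{\rm n}\setminus B$ with $nb\subset B$.
Such a $b$ is integral over $A$ and regular on the punctured spectrum of $A$,
contrary to the definition of $B$. Thus $B_n$ is a DVR by (\ref{main.defn}.1).
It follows that $\dim C'_{P'}=1$, so $W'$ is a minimal prime of $C'$ and $W$ is a minimal prime of $T$.
By (\ref{general.lem}.2), it is the only minimal prime contained in $P$.
So $WC$ is the nilradical and $\dim A=\dim C=1$. This proves the claim.
\medskip

Since $\dim A=1$, the ring $B$ is the normalization of $A$, and we can apply (\ref{curve.prop}).
By (\ref{curve.prop}.1), $A$ is a geometrically unibranch domain.
As $A\neq B$, (\ref{curve.prop}.2) shows that $k_A$ has characteristic $p>0$.
If $p\neq 0$ in $A$ then $\p$ is a minimal prime of $pR$, and these were omitted.
So $A$ has characteristic $p$.

By (\ref{structure.pf}.1), both $I_P$ and $I_W$ have height $\hgt W$.
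Together with (\ref{general.lem}.3) this gives $\cid T_P=\cid T_W$.
Hence $A$ is a complete intersection by (\ref{curve.prop}.3),
and (\ref{structure.thm}.2) holds.

Finally, assume that $X$ is seminormal. By \cite[Cor.~28]{Kol16}, every punctual normalization
is then finite, and its conductor is a radical ideal of the punctual normalization.
Thus all of the above applies, and the conductor of $A\subsetneq B$ is $m_B$.
So $m_B=m_A$ and $B\subset (A:m_A)$, where the colon is taken in $\fr A$.
Since $A$ is Gorenstein of dimension 1,
$$
(A:m_A)/A\cong\ext^1_A(k_A,A)\cong k_A.
$$
Therefore $B/A\cong k_B/k_A$ is a 1-dimensional $k_A$-vector space, that is, $[k_B:k_A]=2$.
This extension is purely inseparable, so $p=2$ and $A$ is an inseparable node. \qed
\end{say}

\section{Finiteness of the normalization}

\begin{say}[Proof of Theorem \ref{main.thm}]
Weakly normal schemes are seminormal, and seminormal schemes are punctually N-1
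by \cite[Cor.~28]{Kol16}. So $X$ is punctually N-1 in all three cases.

Next we check that $\Sigma(X)$ is finite, using (\ref{structure.thm}).
In case (1), no local ring of $X$ is a domain of positive characteristic.
In case (2), none is a domain of characteristic 2.
In case (3), none is an inseparable node, because the normalization of an inseparable node
is a finite, birational, universal homeomorphism that is not an isomorphism.

The closure $Z$ of the finite set $\Sigma(X)$ is nowhere dense, and $U:=X\setminus Z$
is normal by (\ref{main.defn}.1) and Serre's criterion. Let $j:U\to X$ be the inclusion.
By \cite[Thm.~19]{Kol16}, the integral closure of $\o_X$ in $j_*\o_U$ is finite over $\o_X$
iff the punctual normalization is finite at every point of $Z$.
Since $U$ is normal and dense, this integral closure gives $X^{\rm n}$. \qed
\end{say}

For an arbitrary Noetherian scheme, (\ref{main.thm}) applies to each local ring.
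Global finiteness can fail even for seminormal domains of dimension 1 \cite[Sec.~11]{Kol16}.

In characteristic 0 we obtain a formal criterion for the Japanese property.

\begin{cor}
Let $R$ be a Noetherian, semilocal domain whose fraction field has characteristic 0.
The following are equivalent.
\begin{enumerate}
\item The integral closure of $R$ in every finite extension of $\fr R$ is finite over $R$.
\item $R$ is N-1.
\item $R$ is punctually N-1.
\item For every nonzero prime $\p$, the completion of $R_\p$ has no nilpotent ideal
with 1-dimensional support.
\end{enumerate}
They all hold if $R$ is seminormal.
\end{cor}

Proof. The integral closure of a normal, Noetherian domain in a finite, separable extension
is finite, so (1) $\Leftrightarrow$ (2). The equivalence (2) $\Leftrightarrow$ (3) is
(\ref{main.thm}.1), and (3) $\Leftrightarrow$ (4) is \cite[Cor.~27]{Kol16}.
The last assertion follows from (\ref{main.thm}.2). \qed

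\section{Examples in positive characteristic}\label{exmp.sec}

We use the notation of (\ref{existence.thm}). Recall that a Noetherian domain $R$ is seminormal iff
$b\in \fr R$ and $b^2,b^3\in R$ imply $b\in R$ \cite{Swa80}.

\begin{say}[$p$-bases]\label{pbasis.say}
For $n\geq 0$ set $K_n:=\F_p(\tau_0,\dots,\tau_n)$ and
$$
C_n:=K_n^p[x_1,\dots,x_d]_{(x_1,\dots,x_d)}\quad\subset\quad
S_n:=K_n[x_1,\dots,x_d]_{(x_1,\dots,x_d)}.
$$
Then $S=\bigcup_nS_n$, $S_n^p\subset C_n$, and $S_n$ is free of rank $p^{n+1}$ over $C_n$.
We call $u_0,\dots,u_n\in S_n$ a {\it $p$-basis} if the monomials in the $u_i$ with all exponents
$<p$ form a $C_n$-basis of $S_n$. By Nakayama's lemma, this holds iff the residues $\bar u_i$ form a
$p$-basis of the field $K_n$.

A $p$-basis determines $C_n$-linear derivations $\partial/\partial u_i$ of $S_n$.
They kill $x_1,\dots,x_d$, so they preserve the maximal ideal. We need two further facts.

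(\ref{pbasis.say}.1) Adding $\tau_n$ to a $p$-basis of $S_{n-1}$ gives a $p$-basis of $S_n$.

(\ref{pbasis.say}.2) If $\partial v/\partial u_n$ is a unit then $u_0,\dots,u_{n-1},v$ is also
a $p$-basis. Indeed, in this case $\bar v\notin K_n^p(\bar u_0,\dots,\bar u_{n-1})$.
\end{say}

\begin{lem}\label{step.lem}
For each $n\geq 1$ let $\phi_n\in S_{n-1}$ be either 1 or a nonzero non-unit.
Set $\theta_0:=\tau_0$. Then there are $w_n,\theta_n,f_n\in S_n$ such that, with
$A_n:=C_n[w_1,\dots,w_n]$,
\begin{enumerate}
\item $w_1,\dots,w_n,\theta_n$ is a $p$-basis of $S_n$,
\item $f_n\in A_n$ and $f_nS_n=\phi_nS_n$,
\item $\theta_{n-1}-f_n\theta_n\in A_n$.
\end{enumerate}
\end{lem}

Proof. We use induction on $n$, noting that (1) holds for $n=0$.
If $\phi_n=1$, take $w_n:=\tau_n$, $\theta_n:=\theta_{n-1}$ and $f_n:=1$.

Otherwise write $\theta,\phi,\tau$ for $\theta_{n-1},\phi_n,\tau_n$ and set
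$$
w_n:=\theta-\phi\tau.
$$
As $w_n$ and $\theta$ have the same residue, $w_1,\dots,w_n,\tau$ is a $p$-basis of $S_n$
by (\ref{pbasis.say}.1). Let $D:=\partial/\partial\tau$ with respect to it; its kernel is $A_n$.
Let $\phi'\in S_{n-1}$ denote $\partial\phi/\partial\theta$ with respect to the
$p$-basis $w_1,\dots,w_{n-1},\theta$. Then $\phi'$ is a non-unit, and
$D\phi=\phi'\cdot D\theta$ by the chain rule.
Applying $D$ to $\theta=w_n+\phi\tau$, we get
$$
(1-\tau\phi')\,D\theta=\phi.
$$
Hence $D\theta$ generates the ideal $\phi S_n$, and $D\phi\in\phi S_n$.
In particular, $\phi S_n$ is stable under $D$.

Write $\phi=\sum_{i<p}a_i\tau^i$ with $a_i\in A_n$. Applying $D^{p-1},D^{p-2},\dots$ in turn
shows that every $a_i$ lies in $\phi S_n$. So the $a_i$ generate this principal ideal.
Since $S_n$ is local, one of them generates it; call it $f_n$.
Set $\theta_n:=\phi\tau/f_n\in S_n$. Then $\theta=w_n+f_n\theta_n$, so (2) and (3) hold.
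Moreover $D\theta=f_n\cdot D\theta_n$, so $D\theta_n$ is a unit.
Now (1) follows from (\ref{pbasis.say}.2). \qed

\begin{say}[Prescribing primes of height 1]\label{height1.say}
Let $\Sigma_1$ be any set of height 1 primes of $S$. It is countable, and each member is generated
by an element of some $S_m$. So we can choose $\phi_n\in S_{n-1}$ such that every
$P\in\Sigma_1$ equals $\phi_nS$ for exactly one $n$, and $\phi_n=1$ for all other indices.
Apply (\ref{step.lem}) and set
$$
A:=\textstyle{\bigcup_n}A_n,\qquad R:=A[\theta_0].
$$
Note that $S^p\subset A$. Since $S_n$ is free over $A_n$ for every $n$, the integral extension
$A\subset S$ is faithfully flat. Hence $A$ is a Noetherian, regular, local ring
\cite[23.7]{Mat86}.

By (\ref{step.lem}.1) and (\ref{step.lem}.3),
$$
R=A[\theta_0]\subset A[\theta_1]\subset A[\theta_2]\subset\cdots
\eqno{(\ref{height1.say}.1)}
$$
is a chain of birational extensions whose union is $S$. Thus $\fr R=\fr S$.
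We also have $\theta_0\in A_n+f_1\cdots f_n\theta_n$, so $\theta_0\notin\fr A_n$ for every $n$.
Therefore $[\fr S:\fr A]=p$ and
$$
R\cong A[z]/(z^p-\theta_0^p).
$$
In particular, $R$ is Noetherian and Cohen--Macaulay.
So it is punctually normal at all primes of height $\geq 2$.

Let $P$ be a height 1 prime of $S$. If $f_m\notin P$ then
$A_P[\theta_{m-1}]=A_P[\theta_m]$ by (\ref{step.lem}.3).
If $P\notin\Sigma_1$, this holds for every $m$, so $R_P=S_P$ by (\ref{height1.say}.1).
If $P=\phi_nS$, it holds for every $m\neq n$, and we obtain
$$
R_P=A_P[f_n\theta_n]=\textstyle{\bigoplus_{i<p}}A_Pf_n^i\theta_n^i
\quad\subsetneq\quad
S_P=A_P[\theta_n]=\textstyle{\bigoplus_{i<p}}A_P\theta_n^i.
\eqno{(\ref{height1.say}.2)}
$$
So $S_P$ is finite over $R_P$. We have proved that $R$ is punctually N-1 and
$\Sigma(R)=\Sigma_1$.

If $p=2$ then $R$ is seminormal. Indeed, $R$ is Cohen--Macaulay, so it is the intersection
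of the $R_P$ with $\hgt P=1$, and it is enough to treat $P\in\Sigma_1$.
By (\ref{height1.say}.2), $R_P$ contains $f_nS_P=PS_P$.
Suppose that $b^2,b^3\in R_P$; then $b\in S_P$. Either $b\in PS_P\subset R_P$, or
$b^2$ is a unit of $R_P$ and $b=b^3/b^2\in R_P$.
\end{say}

\begin{say}[Adding finitely many primes]\label{add.say}
Keep the notation of (\ref{height1.say}), and let $Q_1,\dots,Q_r$ be nonzero primes of $S$
that are not in $\Sigma_1$. Set $\q_j:=Q_j\cap R$.

The monomials in $\theta_0,w_1,w_2,\dots$ with exponents $<p$ form a basis of $R$ over
$\bigcup_nC_n$. So we have derivations $\partial/\partial w_m$ of $R$.
Choose finite generating sets for the $\q_j$, and then $r$ distinct elements $y_1,\dots,y_r$
among the $w_m$ that do not occur in any of these generators.
Let $R_0\subset R$ be generated by $\bigcup_nC_n$, $\theta_0$ and the other $w_m$.
Then $R$ is free over $R_0$ with basis $y^\alpha$, $\alpha\in\{0,\dots,p-1\}^r$.
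So $R_0$ is Noetherian. We have $\q_j=\q_j^0R$, where $\q_j^0:=\q_j\cap R_0$, and hence
$\partial_j:=\partial/\partial y_j$ preserves $\q_j$. Define the subring
$$
R':=\{s\in R:\ \partial_js\in\q_j\mbox{ for all }j\}
=\textstyle{\bigoplus_\alpha}\, I_\alpha y^\alpha,
\quad\mbox{where}\quad
I_\alpha:=\textstyle{\bigcap_{j:\,\alpha_j\neq 0}}\,\q_j^0
$$
and $I_0=R_0$. It contains $S^p$ and is finite over $R_0$, so it is Noetherian.
The $I_\alpha$ are nonzero, so $R'\subset R$ is a finite, birational extension.
At each prime, the punctual normalization of $R'$ is contained in that of $R$.
Thus $R'$ is punctually N-1.

The associated primes of the $R_0$-module $R/R'\cong\bigoplus_\alpha R_0/I_\alpha$ are exactly the
$\q_j^0$. The spectra of $R_0$, $R'$ and $S$ are naturally identified, so the exact sequence
$$
0\to R/R'\to S/R'\to S/R\to 0
$$
gives $\{Q_1,\dots,Q_r\}\subset\Sigma(R')\subset\Sigma_1\cup\{Q_1,\dots,Q_r\}$.
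A prime $P\in\Sigma_1$ contains none of the $Q_j$, so $R'_P=R_P\neq S_P$. Therefore
$$
\Sigma(R')=\Sigma_1\cup\{Q_1,\dots,Q_r\}.
$$

If $R$ is seminormal then so is $R'$. To see this, suppose that $b^2,b^3\in R'$. Then $b\in R$ and
$$
b^2\,\partial_jb=\partial_j(b^3)-b\,\partial_j(b^2)\in\q_j.
$$
So $\partial_jb\in\q_j$ or $b\in\q_j$. The second implies the first, because
$\partial_j$ preserves $\q_j$. Hence $b\in R'$.
\end{say}

\begin{say}[Proof of Theorem \ref{existence.thm}]
Seminormal rings are punctually N-1, so the conditions in (1) and (2) are necessary
by (\ref{structure.thm}). The last part of (\ref{structure.thm}) gives the necessity in (3).

For the converse in (1) and (2), apply (\ref{height1.say}) to the height 1 members of $\Sigma$, and
then (\ref{add.say}) to the others. For (3), take $\Sigma_1=\emptyset$.
Then $R=S$, which is seminormal, and we apply (\ref{add.say}) to all of $\Sigma$. \qed
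\end{say}

\begin{say}[Proof of Corollary \ref{question.cor}]
For $c=2$, use (\ref{existence.thm}.2) with $\Sigma$ the set of all height 1 primes.
If $c\neq 2$ and $R$ is seminormal, localize at a prime $\q$ of height 2.
By (\ref{main.thm}.2) the normalization of $R_\q$ is finite, so $\Sigma(R_\q)$ is finite.
However, $R_\q$ has infinitely many primes of height 1. \qed
\end{say}

\section{The complete intersection defect}

We collect the facts that were used in Sections 1 and 2.

\begin{say}\label{cid.say}
Let $A$ be a Noetherian local ring and write $\hat A=\Lambda/I$ with $\Lambda$ regular local.
The {\it complete intersection defect}
$$
\cid A:=\mu(I)-\hgt I
$$
does not depend on the presentation. It is nonnegative, and it vanishes iff $A$ is a
complete intersection.

(\ref{cid.say}.1) If $A$ itself is a quotient of a regular local ring, the same formula
applies without completing. In this case $\cid A_\q\leq\cid A$ for every prime $\q$, since localization
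does not increase $\mu(I)$ and does not decrease $\hgt I$.

(\ref{cid.say}.2) Avramov \cite{Avr77} proved that
$$
\cid C=\cid A+\cid (C/m_AC)
$$
for every flat, local homomorphism $A\to C$ of Noetherian local rings.
\end{say}

\section{Open problems}\label{open.sec}

If a local domain is not punctually N-1, then $\Sigma(R)$ can have infinitely many members of
height $\geq 2$. This happens for the 3-dimensional domain of \cite{FR70} whose
Cohen--Macaulay locus is not open. By (\ref{structure.thm}), the punctual normalization is
non-finite at all but finitely many of these primes. We do not have a converse, so the following
part of \cite[Question 56]{Kol16} is not settled here.

\begin{ques}
With $S$ as in (\ref{existence.thm}), which infinite sets of primes of height $\geq 2$
occur as the height $\geq 2$ part of $\Sigma(R)$, for a Noetherian ring $R$ with normalization $S$?
\end{ques}

Our examples also depend on the residue field having an infinite $p$-basis.

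\begin{ques}
Is there a seminormal, Noetherian, local domain of characteristic 2, with perfect residue field,
whose normalization is not finite?
\end{ques}

\end{document}
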